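\documentclass[11pt,reqno,tbtags]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\ii{\mathrm{i}}
\newcommand\dd{\,\mathrm{d}}
\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand\fp{\operatorname{f.p.}}
\newcommand\Ai{\mathrm{Ai}}
\newcommand\Bi{\mathrm{Bi}}
\newcommand\AI{\mathrm{AI}}
\newcommand\BI{\mathrm{BI}}
\newcommand\cB{\mathcal B}
\newcommand\cC{\mathcal C}
\newcommand\cL{\mathcal L}
\newcommand\cS{\mathcal S}
\newcommand\cT{\mathcal T}
\newcommand\eps{\varepsilon}
\newcommand\intoo{\int_0^\infty}
\newcommand\ex{_{\mathrm{ex}}}
\newcommand\br{_{\mathrm{br}}}
\newcommand\brp{_{\mathrm{br+}}}
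\newcommand\me{_{\mathrm{me}}}
\newcommand\bmo{_{\mathrm{bm}}}
\newcommand\dm{_{\mathrm{dm}}}
\newcommand\bmp{_{\mathrm{bm+}}}

\begin{document}
\title[Exact tail expansions for Brownian areas]
{Exact tail expansions for the Brownian excursion area and related areas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Janson and Louchard found asymptotic series for the right tails of the
Brownian excursion area and six related areas. We complete these series to
identities. For the excursion, the density and the tail probability are,
for every $x>0$, convergent sums of terms of exponential orders
$e^{-6j^2x^2}$, $j\ge1$. Each term is the Borel sum of an explicit series,
and the first of these is the series of Janson and Louchard. The other six
areas have expansions of the same kind. For the excursion we also find the
asymptotics of the coefficients in the first series, which diverges, and
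the least error attainable by truncating it. The constant in these two
results is a multiple of the expected maximum of Brownian motion with
parabolic drift.
\end{abstract}

\maketitle

\section{Introduction}\label{Sintro}

Write $\cB\ex:=\int_0^1B\ex(t)\dd t$ for the area under a standard Brownian
excursion, and $f\ex$ for its density. The law of $\cB\ex$, often called the
Airy distribution, was studied by Louchard \cite{Lou} and Tak\'acs
\cite{Tak}; Janson \cite{Jan} surveys the subject.

Tak\'acs expressed $f\ex(x)$ as a convergent series over the zeros of the
Airy function. Its terms have successively smaller exponential orders as
$x\to0$, so it describes the left tail completely. Less is known about the
right tail. Cs\"org\H{o}, Shi and Yor \cite{CSY} found its logarithmic
asymptotics. Janson and Louchard \cite[Theorem 1.1]{JL}, developing a method
of Tolmatz \cite{Tol1,Tol2,Tol3}, proved that as $x\to\infty$,
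\begin{align}
f\ex(x)&\sim\frac{72\sqrt6}{\sqrt\pi}\,x^2e^{-6x^2}\sum_{n\ge0}a_nx^{-2n},
\label{JLf}\\
\P(\cB\ex>x)&\sim\frac{6\sqrt6}{\sqrt\pi}\,xe^{-6x^2}\sum_{n\ge0}b_nx^{-2n},
\label{JLP}
\end{align}
where $(a_n)=(1,-\frac19,-\frac5{1296},\dots)$ and
$(b_n)=(1,-\frac1{36},-\frac1{648},\dots)$. Later work has described the
paths responsible for the tail \cite{Agr} and has treated other processes
\cite{KMB,Pro}, but to our knowledge \eqref{JLf} and \eqref{JLP} are still
the most precise results on the right tail of $\cB\ex$. They determine it
up to an error $O(x^{-N}e^{-6x^2})$ for each fixed $N$.

Our main result removes the error altogether, and gives a counterpart of
Tak\'acs's series for the right tail. We write $\cS F$ for the Borel sum of
a formal series $F$, taken along a ray just above the positive axis; see
Section~\ref{SBorel}. The function $\cS F$ is determined by the coefficients
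of $F$ and has $F$ as its asymptotic expansion.

\begin{theorem}\label{Tex}
There are summable power series in $x^{-2}$ with rational coefficients,
\begin{equation*}
A_j=1-\frac{5j^2+19}{216j^2}\,x^{-2}+\cdots,\qquad
A^*_j=1-\frac{5j^2+1}{216j^2}\,x^{-2}+\cdots,\qquad j\ge1,
\end{equation*}
such that, for every $x>0$,
\begin{align}
f\ex(x)&=\frac{72\sqrt6}{\sqrt\pi}\,x^2
 \sum_{j=1}^\infty \ii^{j-1}j^3e^{-6j^2x^2}\,\cS A_j(x),\label{texf}\\
\P(\cB\ex>x)&=\frac{6\sqrt6}{\sqrt\pi}\,x
 \sum_{j=1}^\infty \ii^{j-1}j\,e^{-6j^2x^2}\,\cS A^*_j(x).\label{texP}
\end{align}
Both sums converge absolutely, and uniformly for $x\ge x_0>0$. If either is
stopped after a fixed number of terms, the error is asymptotic to the next
term as $x\to\infty$. Furthermore,
\begin{equation}\label{tex54}
f\ex(x)-\frac{72\sqrt6}{\sqrt\pi}\,x^2e^{-6x^2}\Re\cS A_1(x)
\sim\frac{972\sqrt6}{\sqrt\pi}\,x^2e^{-54x^2},\qquad x\to\infty.
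\end{equation}
\end{theorem}

All coefficients of $A_j$ are given by \eqref{Aj} below, and $A_j^*$ is
found from $A_j$ by formal integration. The terms with $j=1$ give back
\eqref{JLf} and \eqref{JLP}, so $A_1=\sum a_nx^{-2n}$ and
$A_1^*=\sum b_nx^{-2n}$. Thus \eqref{tex54} says that the coefficients of
Janson and Louchard, properly summed, already give the density with an error
of order $x^2e^{-54x^2}$.

The next theorem shows that a summation method is needed, and says exactly
how well one can do without one. Let $M:=\max_{t\in\mathbb R}(B(t)-t^2/2)$,
where $B$ is a two-sided Brownian motion. Then $\E M=0.99619\ldots$
\cite{DS,JLM}. Put
\begin{equation}\label{Lambda}
\Lambda:=\frac{\Ai(0)\E M}{\sqrt{3\pi}\,\Gamma(1/6)}\approx0.0207.
\end{equation}

\begin{theorem}\label{Tlate}
The series in \eqref{JLf} and \eqref{JLP} diverge for every $x$. In fact, as
$n\to\infty$,
\begin{align}
a_n&=(-1)^n\,\tfrac56\Lambda\,6^{-n}\,\Gamma\bigl(n-\tfrac73\bigr)
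 \bigl(1+O(n^{-1/3})\bigr),\label{an}\\
b_n&=(-1)^{n+1}\Lambda\,6^{-n}\,\Gamma\bigl(n-\tfrac43\bigr)
 \bigl(1+O(n^{-1/3})\bigr).\label{bn}
\end{align}
Let $r_n(x)$ and $r^*_n(x)$ be the differences between the two sides of
\eqref{JLf} and \eqref{JLP}, respectively, when only the first $n$ terms are
kept. Then, as $x\to\infty$,
\begin{align}
\inf_n|r_n(x)|&\sim\tfrac{5\sqrt3}{18}\,6^{1/6}\Lambda\,x^{-11/3}e^{-12x^2},
\label{optf}\\
\inf_n|r^*_n(x)|&\sim\tfrac{\sqrt3}{6}\,6^{1/6}\Lambda\,x^{-8/3}e^{-12x^2}.
\label{optP}
\end{align}
\end{theorem}

The eventual alternation of signs cannot be seen in the coefficients
computed in \cite{JL}, where $a_n$ and $b_n$ are negative for $n=1,2,3$.

Six more areas are treated in \cite{JL}, and we handle them at the same
time. They are the integrals over $[0,1]$ of the absolute value and of the
positive part of a Brownian bridge ($\cB\br$, $\cB\brp$), the same two
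integrals for Brownian motion ($\cB\bmo$, $\cB\bmp$), and the integrals of
the meander ($\cB\me$) and of the double meander $B(t)-\min_{[0,1]}B$
($\cB\dm$). To each area we attach a number $\nu$ and monomials $L_k(\zeta)$,
$k\ge1$, as follows.
\begin{equation}\label{table}
\renewcommand\arraystretch{1.35}
\begin{array}{l|c|c|c}
&\nu&L_{2j-1}(\zeta)&L_{2j}(\zeta)\\\hline
\mathrm{ex}&1/2&0&12j\,\ii^{j-1}\zeta\\
\mathrm{br}&1/2&0&2(-\ii)^{j-1}\\
\mathrm{br+}&1/2&0&(12\ii\zeta)^{1-j}\\
\mathrm{me}&1/2&\ii^{j-1}\sqrt{6\pi\zeta}&-2\,\ii^{j-1}\\
\mathrm{bm}&1&(-\ii)^{j-1}\sqrt{6\pi\zeta}&\frac43(-\ii)^{j-1}\zeta^{-1}\\
\mathrm{bm+}&1&\frac12(12\ii\zeta)^{1-j}\sqrt{6\pi\zeta}
  &\frac13(12\ii\zeta)^{1-j}\zeta^{-1}\\
\mathrm{dm}&1&(4j-2)\,\ii^{j-1}\sqrt{6\pi\zeta}&-6\pi j\,\ii^{j}\zeta
\end{array}
\end{equation}

\begin{theorem}\label{Tall}
Let $\cB$ be any of the seven areas and $f$ its density. There are summable
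series $F_k$ and $F^*_k$ such that, for every $x>0$,
\begin{equation*}
f(x)=\sum_{k=1}^\infty e^{-3k^2x^2/2}\,\cS F_k(x),\qquad
\P(\cB>x)=\sum_{k=1}^\infty e^{-3k^2x^2/2}\,\cS F^*_k(x).
\end{equation*}
If $L_k=0$, then $F_k=F_k^*=0$. Otherwise, each of these series is its
leading term times a power series in $x^{-2}$. The leading term of $F_k$ is
\begin{equation}\label{lead}
\sqrt{\frac3{2\pi}}\,k\,L_k(3kx^2)\quad\text{if }\nu=\tfrac12,
\qquad\qquad
\frac{L_k(3kx^2)}{\sqrt3\,\pi x}\quad\text{if }\nu=1,
\end{equation}
and that of $F_k^*$ is \eqref{lead} divided by $3k^2x$. The sums converge
absolutely, and uniformly for $x\ge x_0>0$. The error after a fixed number
of terms is asymptotic to the next non-zero term as $x\to\infty$.
\end{theorem}

The first non-zero terms give Theorems 1.1--1.7 of \cite{JL}.

\begin{remark}
Formula \eqref{texP} may be compared with the theta series
$2\sum_{j\ge1}(4j^2x^2-1)e^{-2j^2x^2}$ for $\P(\max B\ex>x)$, due to Chung
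\cite{Chung} and Kennedy \cite{Ken}. For the area, the polynomial factors
become infinite series, and the individual terms are complex. Their
imaginary parts cancel in the sum; for example, \eqref{texf} implies
$\Im\cS A_1(x)\sim-8e^{-18x^2}$.
\end{remark}

We start from the function $\Psi^*$ of \cite{JL}, which goes back to Tolmatz,
and from its relation to the moments. For the excursion, that relation is
the moment formula of Kearney, Majumdar and Martin \cite{KMM}. In place of
the saddle point method we use an inversion formula, related to the
inversion of Meijer's $K$-transform, that writes the density as a
superposition of Gaussian terms. It is stated in Section~\ref{Sinv}, applied
in Sections \ref{Sh}--\ref{Sterms}, and proved in Section~\ref{Sproof}.
Theorem~\ref{Tlate} is proved in Sections \ref{Sclosed} and~\ref{Slate}.

Borel summation of the Airy series themselves is classical; see Voros
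\cite{Vor} and Delabaere \cite{Del} for related work on the Airy zeros.
Reading off late coefficients and optimal remainders from the singularities
of a Borel transform is also a standard idea, see Dingle \cite{Din}. The work
here lies in finding the Borel transforms for the Brownian areas.

The letters $C$ and $c$ stand for positive constants that may change from
line to line, and $(a)_n:=a(a+1)\cdots(a+n-1)$. Numbered results in
\cite{JL} and \cite{JLM} refer to the arXiv versions.

\section{Borel sums of density and distribution functions}\label{SBorel}

Let $\Omega:=\{v:0<\arg v<\pi/2\}$. We call a formal series
$F=\sum_{n\ge0}e_ny^{a-n}$, with $a$ real, \emph{summable} if the following
holds for some $\lambda>0$. The series
\begin{equation*}
g_\lambda(v):=\sum_{n\ge0}\frac{e_nv^n}{\Gamma(n+\lambda)}
\end{equation*}
converges near $0$, extends analytically to $\Omega$, and is
$O(e^{\eps|v|})$ in each closed subsector of $\Omega$, for every $\eps>0$.
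We then define, with any $\theta\in(0,\pi/2)$,
\begin{equation}\label{S}
\cS F(y):=y^{a+\lambda}\int_0^{\infty e^{\ii\theta}}
e^{-yv}v^{\lambda-1}g_\lambda(v)\dd v,\qquad y>0.
\end{equation}
For series in $x$ we take $y=x^2$, or equivalently any positive multiple of
$x^2$, and regard $\cS F$ as a function of $x$.

We recall some standard properties; see for example \cite{MS}. Increasing
$\lambda$ replaces $v^{\lambda-1}g_\lambda$ by a Riemann--Liouville integral
of it. This preserves the conditions and the value of \eqref{S}. By Watson's
lemma, $\cS F\sim F$ as $y\to\infty$. Hence any function of the form
\eqref{S} is the Borel sum of its own asymptotic expansion. It follows that
$\cS$ commutes with differentiation, with multiplication by powers of $y$,
and with addition of series whose exponents differ by integers.

The passage from densities to tail probabilities is given by the following
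lemma.

\begin{lemma}\label{Lint}
If $F$ is summable and $b>0$, then
$\int_y^\infty e^{-b\eta}\cS F(\eta)\dd\eta=e^{-by}\cS G(y)$, where $G$ is
summable and satisfies $bG-G'=F$ formally.
\end{lemma}

\begin{proof}
Choose $\lambda$ so that $N:=a+\lambda$ is a non-negative integer. Insert
\eqref{S}, and use Fubini's theorem and
\begin{equation*}
\int_y^\infty\eta^Ne^{-(b+v)\eta}\dd\eta
=e^{-(b+v)y}\sum_{l=0}^N\frac{N!}{l!}\,y^l(b+v)^{l-N-1}.
\end{equation*}
Each $l$ contributes $e^{-by}$ times a function of the form \eqref{S}. The
equation for $G$ follows by differentiation.
\end{proof}

\section{A Mellin inversion}\label{Sinv}

Let $\nu\in\{\frac12,1\}$ and define
\begin{gather*}
\mu:=1-\tfrac23\nu,\qquad\kappa:=\tfrac32-\nu,\qquad
c_\nu:=3^{1/2-\nu}\Gamma(\nu)/\sqrt\pi,\\
\Pi(s):=\frac{c_\nu4^{-s}\,\Gamma(s+\kappa)}
{\Gamma(s+\frac{1-\mu}2)\Gamma(s+\frac{1+\mu}2)},\\
Q(s):=\bigl((2s+1)^2-\mu^2\bigr)\bigl((2s+3)^2-\mu^2\bigr),\qquad
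\varphi(y):=Q(-y\partial_y)\bigl(y^\kappa e^{-y}\bigr).
\end{gather*}
Suppose that $h$ is analytic in a half-plane $\Re\zeta\ge\sigma>0$ and that,
for some $k\ge1$,
\begin{equation}\label{hk}
|h(\zeta)|\le K|\zeta|e^{-k\Re\zeta},\qquad\Re\zeta\ge\sigma.
\end{equation}
For $t>0$ and $\xi>0$ we put
\begin{align}
m(t)&:=\frac1{2\pi\ii}\int_{\sigma-\ii\infty}^{\sigma+\ii\infty}
 e^{t\zeta}\zeta^{-4}h(\zeta)\dd\zeta,\label{m}\\
\rho(t)&:=\int_0^{\pi/2}m(t\cos\theta)\cos(\mu\theta)\dd\theta,\label{rho}\\
\cT h(\xi)&:=\frac{c_\nu}\pi\intoo\rho(t)t^{-4}\varphi(t^2\xi)\dd t.\label{T}
\end{align}
The functions $m$ and $\rho$ are continuous and do not depend on $\sigma$.
They vanish for $t\le k$, as is seen by letting $\sigma\to\infty$, and they
are bounded by $C(\sigma)Ke^{\sigma(t-k)}$. We have
$|\varphi(y)|\le C(1+y)^5e^{-y}$, and $t^2\xi\ge k^2\xi+(t-k)^2\xi_0$ when
$t\ge k$ and $\xi\ge\xi_0$. Hence
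\begin{equation}\label{Tbound}
|\cT h(\xi)|\le C(\sigma,\xi_0)\,Kk^6\xi^5e^{-k^2\xi},\qquad\xi\ge\xi_0>0.
\end{equation}

\begin{theorem}\label{Tinv}
Let $h$ be analytic for $\Re\zeta>0$ and bounded as $\zeta\to0$ with
$|\arg\zeta|\le\pi/3$. Suppose that, for every $\eps>0$,
\begin{equation}\label{heps}
|h(\zeta)|\le C(\eps)|\zeta|e^{-\Re\zeta},\qquad\Re\zeta\ge\eps.
\end{equation}
If $Y$ is a positive random variable with
\begin{equation}\label{EY}
\E Y^s=\Pi(s)\intoo\zeta^{2s-1}h(\zeta)\dd\zeta,\qquad\Re s>0,
\end{equation}
then $Y$ has the continuous density $\xi^{-1}\cT h(\xi)$ on $(0,\infty)$.
\end{theorem}

The proof is postponed to Section~\ref{Sproof}. The calculation behind it
will be needed earlier, so we give it now.

\begin{lemma}\label{LMellin}
Suppose that $h$ is analytic for $\Re\zeta>0$, that \eqref{hk} holds, and
that $m(t)=O(t^N)$ for some $N\ge3$. Then, with absolute convergence,
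\begin{equation*}
\intoo\xi^{s-1}\cT h(\xi)\dd\xi=\Pi(s)\intoo\zeta^{2s-1}h(\zeta)\dd\zeta,
\qquad\Re s>(N-3)/2.
\end{equation*}
\end{lemma}

\begin{proof}
Call the last integral $H(s)$. By Laplace inversion and analytic
continuation, $h(\zeta)=\zeta^4\int_1^\infty e^{-t\zeta}m(t)\dd t$ for
$\zeta>0$. Thus $H(s)=\Gamma(2s+4)\int_1^\infty m(t)t^{-2s-4}\dd t$.
Cauchy's integral \cite[5.12.5]{DLMF},
\begin{equation*}
\int_0^{\pi/2}(\cos\theta)^{a-1}\cos(\mu\theta)\dd\theta
=\frac{\pi2^{-a}\Gamma(a)}{\Gamma(\frac{a+1-\mu}2)\Gamma(\frac{a+1+\mu}2)},
\end{equation*}
with $a=2s+4$ now gives
\begin{equation*}
\intoo\rho(t)t^{-2s-4}\dd t
=\frac{\pi4^{-s}H(s)}{Q(s)\Gamma(s+\frac{1-\mu}2)\Gamma(s+\frac{1+\mu}2)}.
\end{equation*}
Since $\intoo y^{s-1}\varphi(y)\dd y=Q(s)\Gamma(s+\kappa)$, the result
follows from \eqref{T} and Fubini's theorem.
\end{proof}

\section{The function $h$ for Brownian areas}\label{Sh}

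Let $\zeta=\frac23z^{3/2}$, on the Riemann surface of the logarithm, and let
$\AI(z):=\int_z^\infty\Ai$ and $\BI(z):=\int_0^z\Bi$. Define
$\alpha_1,\alpha_0,\alpha_{-1}$ by writing $-\Ai'(z)$, $\Ai(z)$ and $\AI(z)$,
respectively, as
\begin{equation*}
\frac{z^{(2l-1)/4}}{2\sqrt\pi}\,e^{-\zeta}\alpha_l(\zeta),\qquad l=1,0,-1.
\end{equation*}
As $|\zeta|\to\infty$ with $|\arg\zeta|\le\pi$, there are asymptotic series
with rational coefficients \cite[\S9.7]{DLMF}, \cite[Appendix A]{Jan}:
\begin{equation}\label{alpha}
\begin{gathered}
\alpha_0\sim1-\frac5{72\zeta}+\frac{385}{10368\zeta^2}-\cdots,\qquad
\alpha_1\sim1+\frac7{72\zeta}-\frac{455}{10368\zeta^2}+\cdots,\\
\alpha_{-1}\sim1-\frac{41}{72\zeta}+\cdots.
\end{gathered}
\end{equation}

We take the following facts from \cite[Section 4 and Lemma 8.2]{JL}. Let
$\cB$ be one of the seven areas, with $\nu$ as in \eqref{table}. Let $\Psi$
be the double Laplace transform of $\sqrt2\,\cB$ defined in
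\cite[Theorem 3.1]{JL}, and put $\Phi(\zeta):=z^\nu\Psi(z)$. Then
\begin{equation}\label{Phi}
\begin{gathered}
\Phi\ex=3\zeta\Bigl(\frac{\alpha_1^2}{\alpha_0^2}-1\Bigr),\quad
\Phi\br=\frac{\alpha_0}{\alpha_1},\quad
\Phi\brp=\frac{2\alpha_0}{\alpha_0+\alpha_1},\quad
\Phi\me=\frac{\alpha_{-1}}{\alpha_0},\\
\Phi\bmo=\frac{\alpha_{-1}}{\alpha_1},\quad
\Phi\bmp=\frac{\alpha_0+\alpha_{-1}}{\alpha_0+\alpha_1},\quad
\Phi\dm=\frac{\alpha_{-1}^2}{\alpha_0^2}.
\end{gathered}
\end{equation}
The denominators have no zeros in $|\arg\zeta|<3\pi/2$, and $\Phi(\zeta)\to0$
as $\zeta\to0$. Define
\begin{equation}\label{h}
h(\zeta):=\ii\Phi(e^{-\pi\ii}\zeta)-\ii\Phi(e^{\pi\ii}\zeta),\qquad\Re\zeta>0;
\end{equation}
this is $-\ii z^\nu\Psi^*(z)$ in the notation of \cite{JL}. If $Z$ is a
Gamma$(\nu)$ variable independent of $\cB$, then $\sqrt2\,Z^{3/2}\cB$ has the
density
\begin{equation}\label{g}
x\mapsto\frac1{2\pi}\intoo e^{-xr}h\Bigl(\frac2{3r}\Bigr)\dd r.
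\end{equation}

We shall expand $h$ in powers of $q:=e^{-\zeta}$. Let
$\beta_l^\pm(\zeta):=\alpha_l(e^{\pm\pi\ii}\zeta)$ and
$W_\pm:=\Bi\pm\ii\Ai$. The formula
$\Ai(e^{\pm2\pi\ii/3}z)=\frac12e^{\mp\pi\ii/6}W_\pm(z)$, together with its
derivative and its integral, shows that $W_\pm'$, $W_\pm$ and
$\BI\pm\ii(1-\AI)$ equal
\begin{equation*}
\pi^{-1/2}z^{(2l-1)/4}e^\zeta\beta_l^\pm(\zeta),\qquad l=1,0,-1.
\end{equation*}
Writing $\beta_l:=\beta_l^+$, we thus have
\begin{equation}\label{conn}
\begin{gathered}
\beta_0^-=\beta_0-\ii q^2\alpha_0,\qquad
\beta_1^-=\beta_1+\ii q^2\alpha_1,\\
\beta_{-1}^-=\beta_{-1}-\ii q\sqrt{6\pi\zeta}+\ii q^2\alpha_{-1}.
\end{gathered}
\end{equation}
The Wronskian of $\Ai$ and $\Bi$ gives $\alpha_0\beta_1+\alpha_1\beta_0=2$.
As $\zeta\to+\infty$, $\beta_l$ has the expansion \eqref{alpha} with $\zeta$
replaced by $-\zeta$.

Given $\sigma\ge1$, let
$D^\pm:=\{|\zeta|\ge\sigma,\ 0\le\pm\arg\zeta\le\pi\}$ and
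$D:=D^-\cup\{\Re\zeta\ge\sigma\}$. We call a function $\omega$ \emph{regular}
if it is analytic and $O(|\zeta|)$ on $D$, and there is a function
$\omega^+$, analytic and $O(|\zeta|)$ on $D^+$, such that
$\omega-\omega^+=O(e^{-|\zeta|/2})$ on both real half-lines
$\pm\zeta\ge\sigma$.

\begin{lemma}\label{Lexp}
If $\sigma$ is large enough, then in all seven cases
\begin{equation}\label{hsum}
h(\zeta)=\sum_{k=1}^\infty e^{-k\zeta}h_k(\zeta),\qquad\Re\zeta\ge\sigma,
\end{equation}
where $|h_k(\zeta)|\le C2^k|\zeta|$ on $D$. For even $k$ the function $h_k$
is regular, and for odd $k$ the function $\zeta^{-1/2}h_k$ is regular.
\end{lemma}

\begin{proof}
Insert \eqref{Phi} and \eqref{conn} in \eqref{h}, and treat $q$ as an
independent variable. This gives a function $h(\zeta,q)$, rational in $q$,
with $h(\zeta,0)=0$. Let $h_k(\zeta)$ be its Taylor coefficients.

For large $\sigma$, the functions $\alpha_0,\alpha_1,\beta_0,\beta_1$ are
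within $1/4$ of $1$ on $D$, while $\alpha_{-1}=O(1)$ and
$\beta_{-1}=O(|\zeta|^{1/2})$. For $\alpha_l$ on $D$ and $\beta_l$ on $D^-$,
this is \eqref{alpha}. On the rest of $D$, apply \eqref{alpha} to
$\beta_l^-$ and use \eqref{conn}. Hence the denominators in $h(\zeta,q)$ are
bounded away from $0$ for $\zeta\in D$ and $|q|\le1/2$, and
$h(\zeta,q)=O(|\zeta|)$ there. Cauchy's estimate gives the bound on $h_k$,
and \eqref{hsum} holds because $e^{-\sigma}<1/2$.

The function $h(\zeta,q)$ is unchanged if both $q$ and $\sqrt\zeta$ change
sign in \eqref{conn}. Let $\omega$ be $h_k$ or $\zeta^{-1/2}h_k$, according
to the parity of $k$. Then $\omega$ is a polynomial in $\zeta$, the
$\alpha_l$, the $\beta_l$, and the reciprocals of $\beta_0$, $\beta_1$ and
$\beta_0+\beta_1$. Define $\omega^+$ on $D^+$ by the same polynomial with
$\beta_l^-$ in place of $\beta_l$. It is $O(|\zeta|)$ by the same estimates.
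On the positive axis, $\beta_l-\beta_l^-=O(\zeta^{1/2}e^{-\zeta})$ by
\eqref{conn}. On the negative axis,
$\beta_l(e^{-\pi\ii}r)=\alpha_l(r)=\beta_l^-(e^{\pi\ii}r)$, while the two
values $\alpha_l(e^{\pm\pi\ii}r)=\beta_l^\pm(r)$ differ by
$O(r^{1/2}e^{-r})$. Thus $\omega$ is regular.
\end{proof}

\begin{lemma}\label{Lf}
With $\xi=\frac32x^2$, the density of $\cB$ is
\begin{equation}\label{fsum}
f(x)=\frac2x\,\cT h(\xi)=\frac2x\sum_{k=1}^\infty\cT[e^{-k\zeta}h_k](\xi),
\qquad x>0.
\end{equation}
\end{lemma}

\begin{proof}
We first check \eqref{heps}. For $\Re\zeta\ge\sigma$ it follows from
Lemma~\ref{Lexp}. If $\eps\le\Re\zeta\le\sigma$ and $\Im\zeta\to+\infty$,
then $\alpha_l\to1$ and $\beta_l^-\to1$. By \eqref{conn},
\begin{equation*}
\beta_0=1+\ii q^2+o(1),\qquad\beta_1=1-\ii q^2+o(1),\qquad
\beta_{-1}=O(|\zeta|^{1/2}).
\end{equation*}
Since $|q|\le e^{-\eps}$, the denominators stay away from $0$ and
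$h=O(|\zeta|)$. The case $\Im\zeta\to-\infty$ is symmetric.

Let $Y:=\frac32\cB^2$. Taking moments of order $2s$ in \eqref{g}, we find
\begin{equation*}
\E Y^s=\Bigl(\frac{27}{16}\Bigr)^s
\frac{\Gamma(\nu)\Gamma(2s+1)}{2\pi\Gamma(3s+\nu)}
\intoo\zeta^{2s-1}h(\zeta)\dd\zeta,\qquad\Re s>0.
\end{equation*}
By the duplication and triplication formulas for the Gamma function, this is
\eqref{EY}. Theorem~\ref{Tinv} gives the first equality in \eqref{fsum}. The
second follows by dominated convergence in \eqref{m}--\eqref{T}, since
$\sum_k|e^{-k\zeta}h_k|\le C|\zeta|$ on $\Re\zeta=\sigma$.
\end{proof}

\section{Summability of the terms}\label{Ssum}

Fix $k$ with $h_k\ne0$. By \eqref{alpha} and Lemma~\ref{Lexp}, there is an
expansion
\begin{equation}\label{hkl}
h_k(\zeta)\sim\sum_{l\ge0}h_{k,l}\,\zeta^{d-l},\qquad\zeta\to+\infty,
\end{equation}
where $d\le1$ and $d-k/2$ is an integer. In this section $m$ and $\rho$ are
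the functions \eqref{m} and \eqref{rho} for $e^{-k\zeta}h_k$, and
$\hat h(w):=m(k+w)$.

\begin{lemma}\label{Lm}
The function $\hat h$ extends from $[0,\infty)$ to a continuous function on
$\overline\Omega$ that is analytic in $\Omega$ and $O(e^{\sigma|w|})$. For
small $w$ it is given by the convergent series
\begin{equation}\label{hhat}
\hat h(w)=\sum_{l\ge0}\frac{h_{k,l}\,w^{3-d+l}}{\Gamma(4-d+l)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\cC$ be the boundary of $D$. It runs from $-\infty$ to $-\sigma$, along
the lower semicircle to $\sigma$, and on to $\sigma+\ii\infty$. For $w\ge0$,
Cauchy's theorem gives
\begin{equation*}
\hat h(w)=\frac1{2\pi\ii}\int_{\cC}e^{w\zeta}\zeta^{-4}h_k(\zeta)\dd\zeta.
\end{equation*}
Since $|e^{w\zeta}|\le e^{\sigma|w|}$ for $\zeta\in\cC$ and
$w\in\overline\Omega$, this proves the first statement.

For the second we use the Cauchy--Heine device. Let $\omega$ be regular, let
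$N\in\{3,4\}$, and put $I(w):=\int_{\cC}e^{w\zeta}\zeta^{-N}\omega\dd\zeta$.
Suppose that $w$ is on the positive imaginary axis. We may then move the
vertical part of $\cC$ to $[\sigma,\infty)$. We may also subtract the
integral of $e^{w\zeta}\zeta^{-N}\omega^+$ along the boundary of $D^+$, which
is $0$. What remains is two integrals over semicircles and the integral of
$e^{w\zeta}\zeta^{-N}(\omega-\omega^+)$ over the two real half-lines. This
expression is analytic for $|\Re w|<1/2$. It agrees with $I$ on the positive
imaginary axis, and hence, by the reflection principle, on the part of
$\overline\Omega$ in this strip. So $I$ is analytic at $0$.

For even $k$, the choice $N=4$ shows that $\hat h$ is analytic at $0$. For
odd $k$, take $\omega=\zeta^{-1/2}h_k$ and $N=3$. Then $2\pi\ii\hat h$ is the
convolution of $I$ with $(\pi w)^{-1/2}$, so $w^{-1/2}\hat h$ is analytic at
$0$. In both cases the coefficients are identified by applying Watson's
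lemma to $\zeta^{-4}h_k(\zeta)=\intoo e^{-w\zeta}\hat h(w)\dd w$ and
comparing with \eqref{hkl}.
\end{proof}

Define the polynomials
\begin{equation}\label{gamma}
\gamma_n(d):=(-1)^n\sum_{j+l=n}
\frac{(-\mu-d)_{2j}\,(\frac12-\mu)_l\,(\frac12-d+j)_l}{4^j\,j!\,l!}.
\end{equation}

\begin{lemma}\label{Lterm}
The function $e^{k^2\xi}\,\cT[e^{-k\zeta}h_k](\xi)$ is, for all $\xi>0$, the
Borel sum of the summable series
\begin{equation}\label{Fk}
\frac{c_\nu}{2\sqrt\pi}\,(k^2\xi)^{1-\nu}
\sum_{l,n\ge0}h_{k,l}\,\gamma_n(d-l)\,(2k\xi)^{d-l}(k^2\xi)^{-n}.
\end{equation}
\end{lemma}

\begin{proof}
The function
$\chi(y):=\cos(\mu\arccos y)={}_2F_1(-\mu,\mu;\frac12;\frac{1-y}2)$ is
analytic off $(-\infty,-1]$. Put $t=k+w$, and substitute
$t\cos\theta=\tau=k+rw$ in \eqref{rho}. This gives
\begin{equation}\label{rho2}
\rho(k+w)=w^{1/2}\int_0^1\hat h(rw)\,
\frac{\chi(\tau/t)}{\sqrt{t+\tau}}\,\frac{\dd r}{\sqrt{1-r}}.
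\end{equation}
For $w\in\overline\Omega$, the point $\tau/t=r+(1-r)k/t$ lies in the right
half of the closed unit disc, and $\Re(t+\tau)\ge2k$. By Lemma~\ref{Lm},
$\rho(k+w)$ is therefore continuous on $\overline\Omega$, analytic in
$\Omega$ and $O(e^{C|w|})$. Near $0$ it is $w^{7/2-d}$ times an analytic
function.

If $v\in\overline\Omega$ and $t=\sqrt{k^2+v}$, then $t-k\in\overline\Omega$.
Hence we may write $\frac12t^{2\kappa-5}\rho(t)=v^{7/2-d}g(v)$, where $g$ is
analytic at $0$ and in $\Omega$, continuous on $\overline\Omega$, and
$O(e^{C\sqrt{|v|}})$. By \eqref{T},
\begin{equation*}
\cT[e^{-k\zeta}h_k](\xi)=\frac{c_\nu}\pi\,Q(-\xi\partial_\xi)
\Bigl(\xi^\kappa e^{-k^2\xi}\intoo e^{-\xi v}v^{7/2-d}g(v)\dd v\Bigr).
\end{equation*}
The path can be rotated into $\Omega$. By Section~\ref{SBorel}, the right
side is $e^{-k^2\xi}$ times the Borel sum of a summable series
$\sum_ne_n(k^2\xi)^{d+1-\nu-n}$.

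It remains to find $e_n$. The construction shows that $e_n$ is a linear form
in $h_{k,0},\dots,h_{k,n}$, depending only on $n$, $k$, $d$ and $\nu$. It is
thus enough to verify \eqref{Fk} for monomials $h_k=\zeta^d$ with $d\le1$.
In that case $\hat h(w)=w^{3-d}/\Gamma(4-d)$, so Lemma~\ref{LMellin} applies.
For large $s$, the Mellin transform of $\cT[e^{-k\zeta}\zeta^d]$ is
\begin{equation}\label{mono}
\Pi(s)\frac{\Gamma(2s+d)}{k^{2s+d}}
=\frac{c_\nu2^{d-1}}{\sqrt\pi\,k^{2s+d}}\cdot
\frac{\Gamma(s+\frac d2)\Gamma(s+\frac{d+1}2)}{\Gamma(s+\frac{1-\mu}2)}
\cdot\frac{\Gamma(s+\kappa)}{\Gamma(s+\frac{1+\mu}2)}.
\end{equation}
On the other hand, as $s\to+\infty$ this transform has the expansion
$k^{-2s}\sum_ne_n\Gamma(s+d+1-\nu-n)$, because the range $\xi\le1$
contributes only $O(1)$. We now use \cite[5.11.19]{DLMF}:
\begin{equation*}
\frac{\Gamma(s+a)\Gamma(s+b)}{\Gamma(s+b')}\sim
\sum_{j\ge0}(-1)^j\frac{(b'-a)_j(b'-b)_j}{j!}\,\Gamma(s+a+b-b'-j).
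\end{equation*}
It expands the middle factor in \eqref{mono} as
$\sum_j(-\frac14)^j(-\mu-d)_{2j}\,\Gamma(s+d+\frac\mu2-j)/j!$. Applying it
again to each term multiplied by the last factor, we obtain
$\sum_n\gamma_n(d)\Gamma(s+d+1-\nu-n)$. Hence
$e_n=c_\nu2^{d-1}\pi^{-1/2}k^{-d}\gamma_n(d)$, which is \eqref{Fk}.
\end{proof}

\section{The exponentially small terms}\label{Sterms}

\begin{proof}[Proof of Theorem~\ref{Tall}]
Let $F_k$ be $2/x$ times the series \eqref{Fk}, with $\xi=\frac32x^2$. Lemmas
\ref{Lf} and \ref{Lterm} give the formula for $f$. By \eqref{Tbound}, its
$k$th term is at most $C(x_0)2^kk^6x^9e^{-3k^2x^2/2}$ in absolute value for
$x\ge x_0$. This proves the claims on convergence and on the error. It also
allows termwise integration, which by Lemma~\ref{Lint} gives the results for
$\P(\cB>x)$.

Since $\gamma_0=1$, \eqref{lead} will follow once we know that $h_k\sim L_k$
as $\zeta\to+\infty$. Put $p:=\ii q^2$, $\ell:=q\sqrt{6\pi\zeta}$ and
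\begin{equation*}
\Delta_0:=\beta_0-p\alpha_0,\qquad\Delta_1:=\beta_1+p\alpha_1,\qquad
\Delta:=\beta_0+\beta_1+p(\alpha_1-\alpha_0).
\end{equation*}
Using $\alpha_0\beta_1+\alpha_1\beta_0=2$, we find that the functions
$h(\zeta,q)$ are
\begin{gather*}
h\ex=\frac{12\zeta q^2}{\beta_0^2}
 \Bigl(\frac{\beta_1}{\Delta_0}+\frac p{\Delta_0^2}\Bigr),\qquad
h\br=\frac{2q^2}{\beta_1\Delta_1},\qquad
h\brp=\frac{4q^2}{(\beta_0+\beta_1)\Delta},\\
h\me=\frac\ell{\Delta_0}
 -q^2\,\frac{\alpha_{-1}\beta_0+\alpha_0\beta_{-1}}{\beta_0\Delta_0},\qquad
h\bmo=\frac\ell{\Delta_1}
 +q^2\,\frac{\alpha_1\beta_{-1}-\alpha_{-1}\beta_1}{\beta_1\Delta_1},\\
h\bmp=\frac\ell\Delta+q^2\,
 \frac{(\alpha_1-\alpha_0)(\beta_0+\beta_{-1})
 +(\alpha_0-\alpha_{-1})(\beta_0+\beta_1)}{(\beta_0+\beta_1)\Delta},\\
h\dm=\ii\,\frac{(\beta_{-1}+p\alpha_{-1}-\ii\ell)^2}{\Delta_0^2}
 -\ii\,\frac{\beta_{-1}^2}{\beta_0^2}.
\end{gather*}
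By \eqref{alpha}, all $\alpha_l$ and $\beta_l$ tend to $1$, and
\begin{equation*}
\alpha_1-\alpha_0\sim\frac1{6\zeta},\qquad
\alpha_0-\alpha_{-1}\sim\frac1{2\zeta},\qquad
\alpha_1\beta_{-1}-\alpha_{-1}\beta_1\sim\frac4{3\zeta}.
\end{equation*}
Expanding in powers of $q$ now gives the entries of \eqref{table}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tex}]
For the excursion, $h_k=0$ when $k$ is odd, and
\begin{equation}\label{h2j}
h_{2j}=12\,\ii^{j-1}\zeta\,
\frac{\alpha_0^{j-2}(\alpha_0\beta_1+j-1)}{\beta_0^{j+2}}
\sim12j\,\ii^{j-1}\zeta\sum_{l\ge0}\omega_{j,l}\,\zeta^{-l}.
\end{equation}
The numbers $\omega_{j,l}$ defined here are rational, with $\omega_{j,0}=1$
and $\omega_{j,1}=-\frac{5j}{36}-\frac1{6j}$. Theorem~\ref{Tall} and
\eqref{Fk} give \eqref{texf} with
\begin{equation}\label{Aj}
A_j=\sum_{l,n\ge0}\omega_{j,l}\,\gamma_n(1-l)\,j^{-l-2n}\,(6x^2)^{-l-n},
\end{equation}
where $\mu=2/3$ in \eqref{gamma}. Since $\gamma_1(1)=-\frac{13}{36}$, the
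coefficient of $x^{-2}$ is as stated. By Lemma~\ref{Lint}, \eqref{texP} holds
with $A_j^*$ determined by $A_j^*-(xA_j^*)'/(12j^2x^2)=A_j$.

For \eqref{tex54}, we write the formulas for $h$ and $h_2$ as
\begin{equation*}
h=-\frac4\pi z^{1/2}\frac{\mathrm d}{\mathrm dz}\frac1{W_+W_-},\qquad
e^{-2\zeta}h_2=-\frac4\pi z^{1/2}\frac{\mathrm d}{\mathrm dz}\frac1{W_+^2};
\end{equation*}
the first is the formula for $\Psi^*\ex$ in \cite[Section 4]{JL}. Replacing
a function $u(\zeta)$ by $\overline{u(\bar\zeta)}$ conjugates $\cT u$, and
this operation exchanges $W_+$ and $W_-$. Moreover,
\begin{equation*}
\frac1{W_+W_-}-\frac12\Bigl(\frac1{W_+^2}+\frac1{W_-^2}\Bigr)
=\frac{2\Ai^2}{W_+^2W_-^2}.
\end{equation*}
Hence the left side of \eqref{tex54} equals $\frac2x\cT h^\circ(\xi)$, where
\begin{equation*}
h^\circ:=-\frac4\pi z^{1/2}\frac{\mathrm d}{\mathrm dz}
\frac{2\Ai^2}{W_+^2W_-^2}
=\frac{6\zeta q^6\alpha_0^2}{\beta_0^2\Delta_0^2}
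\Bigl(\frac{\alpha_1}{\alpha_0}+\frac{\beta_1}{\beta_0}
+\frac{\Delta_1}{\Delta_0}\Bigr).
\end{equation*}
The proof of Lemma~\ref{Lexp} applies to the last expression. Its expansion
starts at $k=6$, with $h_6^\circ\sim18\zeta$. By Lemma~\ref{Lterm} and
\eqref{Tbound},
$\frac2x\cT h^\circ(\xi)\sim\sqrt{3/(2\pi)}\cdot6\cdot18\cdot18x^2e^{-54x^2}$,
which is \eqref{tex54}.
\end{proof}

\begin{remark}
As a check, $\omega_{1,1}=-\frac{11}{36}$, $\omega_{1,2}=-\frac{275}{2592}$,
$\gamma_1(0)=\frac5{36}$ and $\gamma_2(1)=\frac{25}{2592}$. Then \eqref{Aj}
gives $a_1=-\frac19$ and $a_2=-\frac5{1296}$, the values found in \cite{JL}
by the saddle point method.
\end{remark}

\section{Proof of Theorem~\ref{Tinv}}\label{Sproof}

We have not assumed that $m$ grows polynomially, so Lemma~\ref{LMellin} cannot
be used directly. For $0\le\eps\le1$, let $h^\eps(\zeta):=h(\zeta+\eps)$, let
$m^\eps$ be the corresponding function \eqref{m}, and put
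$H^\eps(s):=\intoo\zeta^{2s-1}h^\eps(\zeta)\dd\zeta$.

The assumptions give $|h^\eps(\zeta)|\le Ce^{-|\zeta|/4}$ for
$|\arg\zeta|\le\pi/3$, uniformly in $\eps$. Turning the path of integration
by $\pm\pi/3$, we obtain $|H^\eps(1+\ii y)|\le Ce^{-2\pi|y|/3}$. By Stirling's
formula, $|\Pi(1+\ii y)|\le C(1+|y|)^Ce^{\pi|y|/2}$. Thus the functions
$\Pi H^\eps$ have a common integrable majorant on the line $\Re s=1$. In
particular, by \eqref{EY} and Mellin inversion, $Y$ has a continuous density
$f_Y$, and
\begin{equation}\label{fY}
\xi f_Y(\xi)=\frac1{2\pi\ii}\int_{1-\ii\infty}^{1+\ii\infty}
\Pi(s)H^0(s)\xi^{-s}\dd s.
\end{equation}

Let $\eps>0$. By \eqref{heps}, we may compute $m^\eps(t)$ with $\sigma=1/t$,
which gives $|m^\eps(t)|\le C(\eps)t^3$ for $t\ge1$. Lemma~\ref{LMellin} and
Mellin inversion yield
\begin{equation}\label{Teps}
\cT h^\eps(\xi)=\frac1{2\pi\ii}\int_{1-\ii\infty}^{1+\ii\infty}
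\Pi(s)H^\eps(s)\xi^{-s}\dd s.
\end{equation}
As $\eps\to0$, the right side of \eqref{Teps} tends to that of \eqref{fY}.
Taking instead $\sigma=1$, we see that $m^\eps(t)\to m(t)$ and that
$|m^\eps(t)|\le Ce^t$ uniformly in $\eps$. Since $\varphi(t^2\xi)$ has
Gaussian decay in $t$, dominated convergence gives
$\cT h^\eps(\xi)\to\cT h(\xi)$. Hence $\xi f_Y(\xi)=\cT h(\xi)$. \qed

\section{The Borel transform of the first term}\label{Sclosed}

From now on we consider the excursion only, so $\mu=2/3$ and
$\kappa=c_\nu=1$. As before, $Y=\frac32\cB\ex^2$. We show that the Borel
transform of \eqref{JLP} can be expressed by
\begin{equation}\label{U}
U(y):=\frac1{2\pi\ii}\int_{\infty e^{-2\pi\ii/3}}^{\infty e^{2\pi\ii/3}}
\frac{z\,\Ai(yz)}{\Ai(z)^2}\dd z.
\end{equation}
We have $|\Ai(yz)|\le Ce^{\frac23|yz|^{3/2}}$, while
$|\Ai(z)|^{-2}\le C(1+|z|)^{1/2}e^{-\frac43|z|^{3/2}}$ on the rays
$\arg z=\pm2\pi/3$. So $U$ is analytic for $|y|<4^{1/3}$. A formula of
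Daniels and Skyrme \cite{DS}, proved in \cite[Theorem 2.1]{JLM}, states that
\begin{equation*}
\E M=-\frac{2^{-1/3}}{2\pi\ii}\int_{-\ii\infty}^{\ii\infty}
\frac{z\dd z}{\Ai(z)^2}.
\end{equation*}
The path may be bent to the one in \eqref{U}, and therefore
\begin{equation}\label{U0}
U(0)=-2^{1/3}\Ai(0)\E M\ne0.
\end{equation}

We write $\fp$ for Hadamard's finite part of an integral whose integrand, at
the lower endpoint, is a half-integer power times an analytic function. It
is one half of an integral along a loop around that endpoint, so integration
by parts produces no boundary terms there.

\begin{lemma}\label{LTheta}
There is a function $\Theta$, analytic in $V:=\{|v|<7\}\setminus(-7,-4]$, such
that for $\xi\ge1$,
\begin{equation}\label{PTheta}
\P(Y>\xi)=-\frac6\pi e^{-4\xi}
\Bigl(\fp\int_0^6v^{-3/2}\Theta(v)e^{-\xi v}\dd v+O(\xi^5e^{-6\xi})\Bigr).
\end{equation}
The same formula holds for $f_Y(\xi)$ with $(4+v)\Theta(v)$ in place of
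$\Theta(v)$. If $v\in V$, $u:=4+v$ and $|u|<4$, then
\begin{equation}\label{Theta}
\Theta(v)=-\frac{\sqrt3}{12}\,(4-u)^{3/2}u^{-1/6}\,U(u^{1/3}).
\end{equation}
\end{lemma}

\begin{proof}
For $t\le4$, only the term $k=2$ of \eqref{hsum} contributes to $m(t)$ and
$\rho(t)$. By \eqref{h2j}, $h_2=12\zeta\beta_1/\beta_0^3$.

\emph{Step 1: continuation of $m$ and $\rho$.}
Let $\omega:=\alpha_1/\alpha_0^3$ and, for real $\tau$,
\begin{equation}\label{mstar}
m^*(\tau):=\frac{12}{2\pi\ii}\int_{1-\ii\infty}^{1+\ii\infty}
e^{(2-\tau)\eta}\eta^{-3}\omega(\eta)\dd\eta.
\end{equation}
Then $m^*(\tau)=0$ for $\tau\ge2$. For $\tau<2$ we can replace the line by the
Hankel contour made of the unit circle and the two sides of $(-\infty,-1]$.
By \eqref{conn}, the jump of $\omega$ across this half-line is
$O(e^{-2|\eta|})$. Hence the restriction of $m^*$ to $\tau<2$ extends to an
analytic function $\tilde m$ in $\Re\tau<4$.

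The asymptotic series of $h_2(\zeta)/(12\zeta)$ is that of $\omega(\eta)$ with
$\eta=-\zeta$. Watson's lemma and \eqref{hhat} therefore show that $\tilde m$
and $m$ have the same Taylor series at $2$. By Lemma~\ref{Lm}, they agree in
the part of $2+\Omega$ with $\Re\tau<4$, and by continuity on $[2,4)$.

By \eqref{rho2}, $\rho(t)=(t-2)^{1/2}R(t)$ on $[2,4)$, where
\begin{equation*}
R(t):=\int_0^1\tilde m(\tau)\frac{\chi(\tau/t)}{\sqrt{t+\tau}}
\frac{\dd r}{\sqrt{1-r}},\qquad\tau=2+r(t-2).
\end{equation*}
The function $R$ is analytic for $0<\Re t<4$ and has a double zero at $2$.
Let $\cL:=t^{-2}\bigl((t\partial_t)^2-\mu^2\bigr)$ and define $\Theta$ by
\begin{equation}\label{Thetadef}
\cL^2\rho(t)=-12\,t\,v^{-3/2}\Theta(v),\qquad v=t^2-4.
\end{equation}
Then $\Theta$ is analytic in $V$.

\emph{Step 2: proof of \eqref{PTheta}.}
We have $\varphi=-y\partial_y\bigl(Q(-y\partial_y)e^{-y}\bigr)$. Integrating
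the density $\xi^{-1}\cT h(\xi)$, we find
\begin{equation*}
\P(Y>\xi)=\frac1\pi\int_2^\infty t^{-3}\rho(t)\,
Q(-\tfrac12t\partial_t)\bigl(e^{-t^2\xi}\bigr)\frac{\dd t}t.
\end{equation*}
The density is given by the same formula with $t^2e^{-t^2\xi}$ in place of
$e^{-t^2\xi}$. The range $t>\sqrt{10}$ contributes $O(\xi^5e^{-10\xi})$. On
$[2,\sqrt{10}]$ we integrate by parts four times, and the boundary terms at
$\sqrt{10}$ obey the same bound. Since
$Q(\frac12t\partial_t)(t^{-3}\rho)=t\,\cL^2\rho$, we are left with
$\frac1\pi\fp\int_2^{\sqrt{10}}\cL^2\rho(t)\,e^{-t^2\xi}\dd t$, with an extra
factor $t^2$ for the density. Now use \eqref{Thetadef}.

\emph{Step 3: proof of \eqref{Theta}.}
Let $0<t<2$, $u=t^2$ and $\rho^-(t):=(2-t)^{1/2}R(t)$. Continuing
\eqref{Thetadef} around $t=2$ gives
\begin{equation}\label{rhominus}
\cL^2\rho^-(t)=-12\,t\,(4-u)^{-3/2}\Theta(u-4).
\end{equation}
Substitute $\tau=t\cosh\theta$ in the definition of $R$. By \eqref{mstar} and
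the formula $K_\mu(y)=\intoo e^{-y\cosh\theta}\cosh(\mu\theta)\dd\theta$ for
the modified Bessel function,
\begin{align*}
\rho^-(t)&=\intoo m^*(t\cosh\theta)\cosh(\mu\theta)\dd\theta\\
&=\frac{12}{2\pi\ii}\int_{1-\ii\infty}^{1+\ii\infty}
e^{2\eta}\eta^{-3}\omega(\eta)K_{\mu}(t\eta)\dd\eta.
\end{align*}
Since $t<2$, we can pass to the Hankel contour, on which the integrand decays
exponentially. We may then apply $\cL^2$ under the integral sign, and by
Bessel's equation this multiplies the integrand by $\eta^4$. With
$\eta=\frac23z^{3/2}$ we have $\eta\dd\eta=\frac23z^2\dd z$ and
\begin{equation*}
e^{2\eta}\omega(\eta)=\frac{(\Ai^{-2})'(z)}{8\pi z},\qquad
K_{2/3}(t\eta)=-\frac{\sqrt3\,\pi\Ai'(u^{1/3}z)}{u^{1/3}z}.
\end{equation*}
Integrating by parts along the path in \eqref{U}, and using
$\Ai''(y)=y\Ai(y)$, we obtain
\begin{equation*}
\cL^2\rho^-(t)=-\frac{\sqrt3\,u^{-1/3}}{2\pi\ii}
\int(\Ai^{-2})'(z)\,\Ai'(u^{1/3}z)\dd z=\sqrt3\,u^{1/3}U(u^{1/3}).
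\end{equation*}
With \eqref{rhominus}, this proves \eqref{Theta} for $0<u<4$. The general case
follows by analytic continuation.
\end{proof}

\section{Coefficient asymptotics and truncation}\label{Slate}

\begin{proof}[Proof of Theorem~\ref{Tlate}]
We treat the two series together. For the tail probability let $G:=\Theta$
and $\lambda:=-1/6$. For the density let $G:=(1+v/4)\Theta$ and
$\lambda:=5/6$. Write $G=\sum_nG_nv^n$ and
\begin{equation*}
T_n:=G_n\fp\intoo v^{n-3/2}e^{-\xi v}\dd v
=G_n\Gamma(n-\tfrac12)\,\xi^{1/2-n}.
\end{equation*}
By Lemma~\ref{LTheta} and Watson's lemma, the terms of \eqref{JLP} and
\eqref{JLf} are the $T_n$ times a factor that does not depend on $n$.
Comparing them, we see that $G_0=1$ and that $b_n$, respectively $a_n$, equals
\begin{equation}\label{abG}
\Bigl(\frac23\Bigr)^n\frac{\Gamma(n-\frac12)}{\Gamma(-\frac12)}\,G_n.
\end{equation}

\emph{Step 1: the coefficients.}
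By \eqref{Theta}, $G$ extends continuously to each side of the cut $(-7,-4)$.
By \eqref{U0}, as $v\to-4$,
\begin{equation*}
G(v)=K(1+v/4)^\lambda\bigl(1+O(|1+v/4|^{1/3})\bigr),\qquad
K:=\tfrac2{\sqrt3}\Ai(0)\E M.
\end{equation*}
Let $G^{<n}(v):=\sum_{l<n}G_lv^l$. As in singularity analysis \cite{FO}, we
apply Cauchy's formula on the boundary of
$\{|w|<13/2\}\setminus(-13/2,-4]$. Uniformly for $0\le v\le6$,
\begin{align}
\frac{G(v)-G^{<n}(v)}{v^n}
&=\frac1{2\pi\ii}\oint\frac{G(w)\dd w}{w^n(w-v)}\notag\\
&=\frac{(-1)^{n+1}}\pi\int_4^{13/2}\frac{\Im G(-r+\ii0)}{r^n(r+v)}\dd r
 +O\bigl((2/13)^n\bigr)\notag\\
&=\frac4{4+v}\cdot\frac{K(-4)^{-n}n^{-\lambda-1}}{\Gamma(-\lambda)}
 \bigl(1+O(n^{-1/3})\bigr).\label{rem}
\end{align}
The last step is Laplace's method at $r=4$, combined with
$\Gamma(1+\lambda)\Gamma(-\lambda)=-\pi/\sin\pi\lambda$. At $v=0$ the left
side is $G_n$. Inserting this in \eqref{abG} gives \eqref{an} and \eqref{bn},
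since $\Lambda=K/(2\sqrt\pi\,\Gamma(\frac16))$ and
$\Gamma(\frac16)=-\frac56\Gamma(-\frac56)$.

\emph{Step 2: the least term.}
We now know that $|T_n|$ is asymptotic, as $n\to\infty$, to a constant times
$\xi^{1/2}\Gamma(n-\lambda-\frac32)(4\xi)^{-n}$. Fix a large $n_0$ and let
$T_*:=\min_{n\ge n_0}|T_n|$. By Stirling's formula,
\begin{equation}\label{least}
\min_{n\ge n_0}\Gamma(n-\lambda-\tfrac32)\,y^{-n}
\sim\sqrt{2\pi}\,y^{-\lambda-2}e^{-y},\qquad y=4\xi=6x^2\to\infty.
\end{equation}
Moreover, $|T_n|\sim T_*$ for $n=4\xi+O(1)$. For each $\delta>0$, we have
$|T_n|/T_*\to\infty$ uniformly over $n\ge n_0$ with $|n-4\xi|\ge\delta\xi$.

\emph{Step 3: the remainder for $n\le5\xi$.}
Let $E_n$ be $r_n^*(x)$ or $r_n(x)$, normalized in the same way as $T_n$, so
that $E_{n+1}=E_n-T_n$. By Lemma~\ref{LTheta}, for $n\ge1$,
\begin{equation*}
E_n=\int_0^6\frac{G(v)-G^{<n}(v)}{v^{3/2}}e^{-\xi v}\dd v
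-\int_6^\infty\frac{G^{<n}(v)}{v^{3/2}}e^{-\xi v}\dd v+O(\xi^5e^{-6\xi}).
\end{equation*}
The last term does not depend on $n$, and it is $o(T_*)$ by \eqref{least}. For
$v\ge6$ and $n\ge n_0$, Step 1 gives $|G^{<n}(v)|\le C|G_n|v^n$. Let $Z$ be a
Gamma variable with shape $n-\frac12$ and rate $\xi$. Using \eqref{rem}, we
obtain
\begin{equation*}
\frac{E_n}{T_n}=\E\Bigl(\frac4{4+Z};\,Z\le6\Bigr)+O\bigl(\P(Z>6)\bigr)+o(1)
\end{equation*}
as $n\to\infty$, uniformly for $\xi\ge n/5$. In this range $Z$ has mean at
most $5$ and variance at most $25/n$. Consequently,
\begin{equation}\label{ET}
\frac{E_n}{T_n}=\frac{4\xi}{4\xi+n}+o(1).
\end{equation}
If $n_0$ was chosen large enough, \eqref{ET} and Step 2 give
$\min_{n_0\le n\le5\xi}|E_n|\sim\frac12T_*$.

\emph{Step 4: the other values of $n$.}
If $n<n_0$, then $E_n$ is asymptotic to the first non-zero $T_l$ with
$l\ge n$. This is a constant times a power of $\xi$, and so is much larger
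than $T_*$.

Finally, let $n_1:=\lfloor5\xi\rfloor$ and $\theta_n:=E_n/T_n$. For large
$\xi$, \eqref{ET} gives $\theta_{n_1}\in[0,\frac56]$, and Step 1 gives
$T_{n+1}/T_n\le-\frac65$ for all $n\ge n_1$. Since
$\theta_{n+1}=(1-\theta_n)|T_n/T_{n+1}|$, induction shows that
$\theta_n\in[0,\frac56]$ for all $n\ge n_1$. Thus
\begin{equation*}
|E_{n+1}|=(1-\theta_n)|T_n|\ge\tfrac16|T_{n_1}|,\qquad n\ge n_1,
\end{equation*}
which again is much larger than $T_*$.

Hence $\inf_n|E_n|\sim\frac12T_*$. In the original normalization, by
\eqref{an}, \eqref{bn} and \eqref{least}, this reads
\begin{align*}
\inf_n|r_n(x)|&\sim\frac12\cdot\frac{72\sqrt6}{\sqrt\pi}\,x^2\cdot
 \frac56\Lambda\sqrt{2\pi}\,(6x^2)^{-17/6}e^{-12x^2},\\
\inf_n|r^*_n(x)|&\sim\frac12\cdot\frac{6\sqrt6}{\sqrt\pi}\,x\cdot
 \Lambda\sqrt{2\pi}\,(6x^2)^{-11/6}e^{-12x^2}.
\end{align*}
These are \eqref{optf} and \eqref{optP}.
\end{proof}

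\end{document}
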